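\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\qed}{\quad $\square$}
\newcommand{\step}[1]{\bigskip\noindent{\it #1}\par\smallskip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Degenerate transitive subalgebras of graded Lie algebras\\
with an arbitrary null component}
\author{Claude}
\date{Autonomous unpublished manuscript}
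\maketitle

\begin{abstract}
Let $L=\oplus_{i\in\mathbb Z}L_i$ be a finite-dimensional transitive irreducible
graded Lie algebra over an algebraically closed field of characteristic $p>0$, and
let $L'\supset L_{-1}+L_0$ be a graded subalgebra, with $L'_1\neq0$, that is
degenerate in the sense of Weisfeiler. We prove that if $p>2$, then $L$ is itself
degenerate. Gregory and Kuznetsov obtained this when $L_0$ is classical reductive
and $\dim L'_1>1$; we remove both hypotheses. For $p=2$ we show that the conclusion
still holds when the integer $\dim L_{-1}/\dim[L_{-1},L'_1]$ is at least three, and
we give counterexamples in which it equals one and two.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Since the work of A.I. Kostrikin and I.R. Shafarevich \cite{KS}, simple modular Lie
algebras have been studied through the filtrations defined by their maximal
subalgebras. The graded Lie algebras $L=\oplus_{i\in\mathbb Z}L_i$ associated with
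these filtrations have three properties:

\begin{enumerate}
\item[(1)] the $L_0$-module $L_{-1}$ is irreducible;
\item[(2)] no nonzero element of $L_j$, $j\geq0$, commutes with $L_{-1}$;
\item[(3)] $L^-=\oplus_{i<0}L_i$ is generated by $L_{-1}$.
\end{enumerate}

Graded Lie algebras with these properties are called {\it transitive irreducible}.
B. Weisfeiler \cite{W} proved that such an algebra, if finite dimensional, has a
semisimple quotient whose unique minimal ideal is the tensor product of a simple Lie
algebra and a truncated polynomial algebra. The grading comes either from the first
factor or from the second. In the latter, degenerate, case $L_2=0$ and
$[[L_{-1},L_1],L_1]=0$. Following \cite{GK}, we call $L$ {\it degenerate} if
$[[L_{-1},L_1],L_1]=0$. We also call a nonzero $L_0$-submodule $V\subset L_1$
degenerate if $[[L_{-1},V],V]=0$. By a {\it transitive subalgebra} we mean a graded
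subalgebra that contains $L_{-1}+L_0$; this is the setting of \cite[Theorem 2.1]{GK}.
The degenerate submodules are thus the nonzero first components of the degenerate
transitive subalgebras.

In classification problems, such as the Recognition Theorem (\cite{K2}, \cite{BGP}),
it is useful to pass to the subalgebra generated by $L_{-1}+L_0$ and an irreducible
submodule of $L_1$. One then has to know whether this subalgebra can be degenerate
when $L$ is not. In infinite dimension it can: for a simple Lie algebra $S$, take
$L=S\otimes\F[x,x^{-1}]+\F\,d/dx$, with $\deg x=-1$, and $V=\F\,d/dx$.
T.B. Gregory and M.I. Kuznetsov \cite{GK} showed that a finite-dimensional
non-degenerate $L$ has no degenerate submodule $V$ under three assumptions: $L_0$ is
classical reductive, $\dim V>1$, and $p>2$. They used this in their work on
characteristic three \cite{GK2}. The cases $\dim V=1$ and $p=2$ were left open in
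\cite{GK}, and we know of no later treatment of them. Our first theorem shows that
the first two assumptions are unnecessary.

\begin{Thm}\label{odd}
Let $L$ be a non-degenerate transitive irreducible graded Lie algebra over an
algebraically closed field $\F$ of characteristic $p>2$. If $L$ has a degenerate
transitive subalgebra $L'$ with $L'_1\neq0$, then $L$ is infinite dimensional.
\end{Thm}

The third assumption can be dropped only in part. Let $L$ be finite dimensional and
let $V\subset L_1$ be degenerate. By Weisfeiler's theorem, $[L_{-1},V]$ is the tensor
product of a simple Lie algebra $S$ and a truncated polynomial algebra, and
$$n=\dim L_{-1}/\dim[L_{-1},V]$$
is an integer.

\begin{Thm}\label{even}
Let $L$ be a finite-dimensional non-degenerate transitive irreducible graded Lie
algebra over an algebraically closed field of characteristic $2$, and let
$V\subset L_1$ be a degenerate submodule. Then either $n=1$, or $n=2$ and $\dim S=3$.
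Both cases occur. The first occurs with $\dim V=1$ and $L_0\cong\mathfrak{sl}(3)$,
and the second with $\dim V=2$.
\end{Thm}

We have therefore determined all pairs $(p,n)$ for which degeneration passes from a
subalgebra to the whole algebra. We do not classify the exceptional algebras; those
with $n=1$ include an infinite family of different $S$. The theorems have the
following two consequences, the second of which settles the cases left open in
\cite{GK}.

\begin{Cor}\label{faith}
If $p>2$ and $L$ is a finite-dimensional non-degenerate transitive irreducible graded
Lie algebra, then every nonzero $L_0$-submodule of $L_1$ is faithful.
\end{Cor}

\begin{Cor}\label{class}
A finite-dimensional non-degenerate transitive irreducible graded Lie algebra with
classical reductive null component can have a degenerate submodule $V$ if and only if
$p=2$ and $\dim V=1$.
\end{Cor}

The first half of our proof adapts the method of \cite{GK}. We filter $L$ by means of
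the subalgebra $L^-+L_0+V$, apply Weisfeiler's theorem to the associated graded
algebra, and use the fact that its bracket is bilinear over a truncated polynomial
algebra. The second half is different. The argument in \cite{GK} relies on the
theorem of Kostrikin and Ostrik \cite{KO}, which needs a classical null component,
and ends with a computation in two variables, which needs $\dim V>1$. We compute
instead the action of $L_1$ on the lowest components of $L$. The resulting identities
are contradictory when $n>1$, apart from the exception in Theorem \ref{even}. When
$n=1$ they produce an associative algebra and, in the last remaining case, a loop
algebra inside $L$. No classification of simple Lie algebras is used.

Section 1 contains Weisfeiler's theorem and some elementary lemmas. The positive
results are proved in Section 2, and the examples in characteristic two are given in
Section 3.

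\section{Preliminaries}

The field $\F$ is algebraically closed of characteristic $p>0$. In this section all
Lie algebras are finite dimensional. We write $L^+=\oplus_{i>0}L_i$,
$\cO_N=\F[x_1,\ldots,x_N]/(x_1^p,\ldots,x_N^p)$ and $W_N=\Der\cO_N$. If $S$ is a
simple Lie algebra, then $S\otimes\cO_N$ has centroid $\cO_N$, its ideals are the
$S\otimes J$ with $J$ an ideal of $\cO_N$, and
\begin{equation}\label{der}
\Der(S\otimes\cO_N)=(\Der S)\otimes\cO_N+1\otimes W_N .
\end{equation}

\begin{Thm}[Weisfeiler \cite{W}; see also {\cite[Section 3.5]{St}}]\label{W}
Let $G$ be a transitive irreducible graded Lie algebra with $G_1\neq0$, and let $M(G)$
be the largest ideal of $G$ contained in $G^-$.

(i) The ideal $M(G)$ is graded and lies in $\oplus_{i\leq-2}G_i$. The quotient
$G/M(G)$ is semisimple and has a unique minimal ideal $I\cong S\otimes\cO_N$, where
$S$ is simple. This ideal is graded and contains $G^-/M(G)$.

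(ii) If $I_1=0$, then $G_2=0$, and the grading of $I$ is obtained by giving degree
$-1$ to some of the variables, and degree $0$ to $S$ and the other variables.

(iii) If $I_1\neq0$, then $S$ is graded and $I_i=S_i\otimes\cO_N$ for all $i$.
\end{Thm}

Let $I_r$ be the highest nonzero component of $I$. By the Poincar\'e--Birkhoff--Witt
(PBW) theorem, $I_r$ is an irreducible $G_0$-module and $I=U(G^-)I_r$. It follows that
$I_0=[G_{-1},G_1]$ in both (ii) and (iii). Moreover, by (\ref{der}), the action of
$G^+$ on $I$ commutes with the degree zero part of the centroid of $I$.

Now let $L$ be transitive irreducible and let $V\subset L_1$ be degenerate. Put
$$A=[L_{-1},V],\qquad K=L^-+A,\qquad \cL_0=L^-+L_0+V.$$
Since $[L_{-1},[V,V]]\subset[A,V]=0$, transitivity gives $[V,V]=0$. Thus $\cL_0$ is a
subalgebra and $K$ is an ideal of it, so $\cL_0$ falls under case (ii). Put
$M=M(\cL_0)$. The unique minimal ideal of $\cL_0/M$ is
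$$K/M=A\otimes\cO_n,\qquad A=S\otimes R,\qquad R\cong\cO_m,$$
where $S$ is simple and $x_1,\ldots,x_n$ have degree $-1$. The ideal $A$ of $L_0$ is
minimal. We omit the tensor sign in elements of $S\otimes R\otimes\cO_n$, and put
$$X=\langle x_1,\ldots,x_n\rangle,\qquad \partial_j=\partial/\partial x_j,\qquad
d=n(p-1),\qquad \omega=x_1^{p-1}\cdots x_n^{p-1}.$$
Then $L_{-1}=A\otimes X$. By (\ref{der}), $V\subset\sum_jR\partial_j$, and every
element of $L_0$ can be written as
$$D+\Lambda,\qquad D\in\Der A,\quad \Lambda\in\sum_{i,j}Rx_i\partial_j .$$
The variables $x_i$ may be replaced by any other $R$-basis of $R\otimes X$.

\begin{Lem}\label{V}
The space $V$ contains an $R$-basis of $\sum_jR\partial_j$, and $(\ad_Lv)^p=0$ for
all $v\in V$.
\end{Lem}

{\bf Proof.} If the first statement failed, there would be a nonzero $x\in X$ such
that $v(x)$ lies in the maximal ideal of $R$ for all $v\in V$. Then $V$ would
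annihilate $Sfx$, where $f$ spans the socle of $R$. But the annihilator of $V$ in
$L_{-1}$ is a proper submodule, so it is zero. The derivation $(\ad v)^p$ has positive
degree and annihilates $L_{-1}$. It therefore annihilates $L^-$ and, by transitivity
and induction on the degree, all of $L$. \qed

\begin{Lem}\label{top}
Let $S_r$ be the highest nonzero component of a graded simple Lie algebra $S$. Then
$S_r$ is a nontrivial irreducible $S_0$-module.
\end{Lem}

{\bf Proof.} Irreducibility follows from the PBW theorem. If $[S_0,S_r]=0$, then
$S\neq S_r$, and the adjoint module is a quotient of the module induced from the
trivial $(S_0+S^+)$-module. The augmentation submodule of the induced module maps onto
$\oplus_{i<r}S_i$, which would then be a nonzero proper ideal. \qed

\medskip

For $s\in S$ and $\xi\in S^*$, let $s\otimes\xi\in\End S$ be the map
$b\mapsto\xi(b)s$, and let $\xi\otimes s\in\End S^*$ be its transpose.

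\begin{Lem}\label{rank}
Let $S$ be a simple Lie algebra.

(i) There are $s\in S$ and $\xi\in S^*$ such that $\xi(s)=1$ and $\xi([s,S])=0$.

(ii) If $\xi(s)=1$, then $s\otimes\xi$ does not centralize $\ad S$. If also $p>2$, it
does not normalize $\ad S$.

(iii) The subalgebra $\ad S$ is not an ideal of $\mathfrak{gl}(S)$.
\end{Lem}

{\bf Proof.} (i) Let $s\neq0$ lie in the center of a Cartan subalgebra $H$. Then
$[s,S]$ lies in the Fitting one-component of $S$ with respect to $H$, so
$s\notin[s,S]$.

(ii) The first statement is Schur's lemma. If $s\otimes\xi$ normalizes $\ad S$, then,
again by Schur's lemma, it differs from a derivation by a scalar. This derivation acts
as a scalar $c$ on $S'=\ker\xi$ and as $c+1$ on $s$. If $c=0$, then $\F s$ is an
ideal. So $c\neq0$, whence $[S',S']\subset\F s$ and $[s,S']\subset S'$. Both products
are nonzero because $S$ is perfect. Therefore $2c=c+1$ and $2c+1=c$, which forces
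$p=2$.

(iii) Since $\dim S\geq3$, a noncentral ideal of $\mathfrak{gl}(S)$ contains
$\mathfrak{sl}(S)$, and $\dim\mathfrak{sl}(S)>\dim S$. \qed

\medskip

If $T$ is an $R$-module, then $S^*\otimes T$ is a module over $A=S\otimes R$. We say
that such an $A$-module is of {\it coadjoint type}. Let $Y$ be a trivial $A$-module.
Then $\Hom(L_{-1},Y)$ and $\Hom(Y,S^*\otimes T)$ are of coadjoint type. By Schur's
lemma, the submodules of $S^*\otimes T$ are the $S^*\otimes T_1$, where $T_1$ is an
$R$-submodule of $T$, and every $A$-invariant bilinear map
$A\times(S^*\otimes T)\to Y$ has the form
\begin{equation}\label{pair}
(sf,\ \xi\otimes t)\longmapsto\xi(s)\Psi(ft),\qquad \Psi\in\Hom(T,Y).
\end{equation}

\section{The proof of the Theorems}

Theorem \ref{odd} and the first assertion of Theorem \ref{even} are both contained in
the following statement, in which we keep the notation of Section 1.

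\begin{Thm}\label{main}
Let $L$ be a finite-dimensional transitive irreducible graded Lie algebra with a
degenerate submodule $V\subset L_1$. Suppose that $d=n(p-1)\geq2$, and that $\dim S>3$
if $p=n=2$. Then $[L_{-1},L_1]=A$, $[A,L_1]=0$ and $L_2=0$. In particular, $L$ is
degenerate.
\end{Thm}

The {\bf Proof} is divided into steps (a)--(i). Let $V'$ be the centralizer of $A$ in
$L_1$. Since $L_{-1}=[A,L_{-1}]$, we have $[L_{-1},V']=[A,[L_{-1},V']]\subset A$. So
$V'$ is degenerate and has the same $A$, $S$ and $n$ as $V$. We may therefore assume
that $V=V'$. We must show that $L=\cL_0$, and we suppose the contrary.

\step{(a) Reduction to the case where $M(L)=0$ and $L$ is generated by an
$\cL_0$-submodule $\cL_{-1}\supset\cL_0$ such that $P=\cL_{-1}/\cL_0$ is irreducible.}

Let $P=\cL_{-1}/\cL_0$ be a minimal nonzero graded $\cL_0$-submodule of $L/\cL_0$. Let
$Q$ be its lowest component, let $\nu$ be the degree of $Q$, and let $U\subset L_\nu$
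be the preimage of $Q$. By the PBW theorem, a homogeneous $L_0$-submodule $Q'$ of $P$
that is annihilated by $L^-$ generates the submodule $\sum_i(\ad V)^iQ'$. Hence $Q$ is
an irreducible $L_0$-module, and it is the whole annihilator of $L^-$ in $P$. As $L^-$
acts nilpotently, every nonzero submodule of $P$ meets $Q$. So $P$ is irreducible.

Since $[L_{-1},U]\subset\cL_0$, transitivity gives $\nu\in\{1,2\}$. If $\nu=1$, then
$[A,Q]=Q$. Indeed, otherwise $[A,U]\subset V$, so that $[A,U]=[A,[A,U]]=0$ and
$U\subset V$.

We replace $L$ by the subalgebra generated by $\cL_0+U$ and then factor out $M(L)$,
which lies in $M$. Neither operation changes $\cL_0/M$ or $P$. If $\nu=1$, we now have
$L_1=U$, and $L$ is generated by $L_{-1}+L_0+L_1$.

\step{(b) The filtration defined by $\cL_{-1}\supset\cL_0$ and the graded algebra
$\g$.}

As in \cite{GK}, put
$$\cL_{-i-1}=\cL_{-i}+[\cL_{-1},\cL_{-i}]\ \ (i\geq1),\qquad
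\cL_{i+1}=\{l\in\cL_i\mid[l,\cL_{-1}]\subset\cL_i\}\ \ (i\geq0).$$
The ideal $M$ acts nilpotently, hence trivially, on $P$. So $M\subset\cL_1$. The ideal
$\cL_1/M$ of $\cL_0/M$ does not contain $A$, for $[A,Q]\neq0$: this was shown above
for $\nu=1$, and for $\nu=2$ the equality $[A,U]=0$ would give
$[L_{-1},U]=[A,[L_{-1},U]]\subset[A,V]=0$. Consequently $\cL_1=M$. The intersection of
the $\cL_i$ is an ideal of $L$ contained in $L^-$, so it is zero.

The associated graded algebra $\g=\oplus\g_i$ is transitive irreducible, with
$\g_{-1}=P$ and $\g_0=\cL_0/M$. It inherits a second grading from $L$, and we call the
second degree the {\it weight}.

Suppose that $M\neq0$, so that $\g_1\neq0$. Let $I$ be the minimal ideal of
$\g/M(\g)$; it is graded by weight as well. We have $[M,U]\subset K$. (For $\nu=2$, note
that $[L_{-2},U]\subset[L_{-1},V]=A$.) As $M$ and $K$ are ideals of $\cL_0$, this gives
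$[M,\cL_{-1}]\subset K$. Since $K/M$ is a minimal ideal of $\g_0$,
$$I_{-1}=P,\qquad I_0=[\g_{-1},\g_1]=K/M=A\otimes\cO_n .$$
If $M=0$, we simply put $I=I_0=K$. In both cases let $I_r$, $r\geq0$, be the highest
nonzero component of $I$. It is an irreducible $\g_0$-module. By Lemma \ref{top} we
have $[I_0,I_r]\neq0$, and so $I_0$, being a minimal ideal, acts faithfully on $I_r$.

\step{(c) The variables can be chosen so that $\partial_1,\ldots,\partial_n\in V$ and
so that the action of $\cO_n$ on $I_0$ extends to an action on $I$ by elements of the
centroid that commute with $\g^+$.}

Let $\Gamma$ be the degree zero part of the centroid of $I$. It commutes with $\g^+$.
Restriction to $I_0$ identifies $\Gamma$ with a $V$-invariant subalgebra of
$R\otimes\cO_n$, graded by weight. Let $\Gamma_{(-1)}$ be its component of weight
$-1$. We claim that $R\,\Gamma_{(-1)}=R\otimes X$.

If $r=0$, then $\Gamma=R\otimes\cO_n$ and there is nothing to prove. If $r>0$, then
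$I=\hat S\otimes\Gamma$, where $\hat S$ is a graded simple Lie algebra. Let
$\mathfrak m$ be the maximal ideal of $\Gamma$. By (b) and Lemma \ref{top},
$\hat S_0=I_0/\mathfrak mI_0$ acts faithfully and irreducibly on
$\hat S_r=I_r/\mathfrak mI_r$. The ideal $L^-/M$ of $I_0$ has only negative weights,
so it acts nilpotently, and hence trivially, on $\hat S_r$. Thus
$L^-/M\subset\mathfrak mI_0$. In weight $-1$ this says that
$$R\otimes X=R\,\Gamma_{(-1)}+(\mathfrak m\cap R)(R\otimes X),$$
and the claim follows from Nakayama's lemma.

Choose an $R$-basis $x_1,\ldots,x_n$ of $R\otimes X$ in $\Gamma$ and, by Lemma
\ref{V}, an $R$-basis $v_1,\ldots,v_n$ of $\sum_jR\partial_j$ in $V$. The matrix
$(v_j(x_i))$ has entries in $\Gamma\cap R$ and is invertible over $R$, hence over
$\Gamma\cap R$. After a linear change of the $x_i$ over $\Gamma\cap R$ we have
$v_j(x_i)=\delta_{ij}$, as required.

The operators $x_i$ and $\ad\partial_j$ on $I$ now satisfy the canonical commutation
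relations, and their $p$th powers vanish by Lemma \ref{V}. They therefore generate a
copy of the matrix algebra $\End\cO_n$. It follows that
\begin{equation}\label{free}
I_i=I_i^{\partial}\otimes\cO_n,\qquad\mbox{where }
I_i^\partial=\{l\in I_i\mid[\partial_j,l]=0\mbox{ for all }j\}.
\end{equation}

\step{(d) We have $\nu=1$. For $i\geq1$, the weights of $\g_i$ lie in the interval
$[-(d+1)i-d,\,-(d+1)i]$.}

Let $M\neq0$. As the bracket of $I$ is $\cO_n$-bilinear, $L^-$ annihilates
$\omega I_{-1}^\partial$. Hence $\omega I_{-1}^\partial\subset Q$, and $I_{-1}^\partial$
has weight $d+\nu$. By transitivity and (c), for $i\geq1$ the space $\g_i$ embeds in
$$\Hom_{\cO_n}(I_{-1},I_{i-1})=\Hom(I_{-1}^\partial,I_{i-1}).$$
The weights of $I_0$ lie in $[-d,0]$. By induction, those of $\g_i$ lie in
$[-(d+\nu)i-d,\,-(d+\nu)i]$.

It remains to exclude $\nu=2$. In that case $-d-1$ is not a weight of $\g$, so
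$L_{-d-1}=0$ and $M=0$. Fix $l\in U$, $a\in A$ and an index $i$, and write
$[l,ax_i]=\sum_jf_j\partial_j$ with $f_j\in R$. For $b\in S$ we have
$[l,b\omega]\in K$, because $d\geq2$ and $[L_{-2},U]\subset A$. Applying $\ad l$ to
$[ax_i,b\omega]=0$, we get
$$\sum_jbf_j\,\partial_j(\omega)=-[ax_i,[l,b\omega]]\in[a,A]\otimes\cO_n .$$
If $a=sf$, with $s\in S$ and $f\in R$, then a choice of $b\notin[s,S]$ shows that all
$f_j$ vanish. Thus $[l,L_{-1}]=0$ for all $l\in U$, contrary to transitivity.

In particular, $M=\oplus_{j<-d}L_j$. So $L_{-d}+\cdots+L_{-1}+A$ is identified with
$A\otimes\cO_n$, and the two brackets agree whenever the result has degree at least
$-d$.

\step{(e) Put $e=(d+1)r+d$ and $Z_j=L_{-e+j}$. The following statements hold.

1) $Z_{-2}=0$ and $[K+V,Z_{-1}]=0$.

2) $Z_0$ is an irreducible $L_0$-module on which $A$ acts faithfully. Every element of
$Z_1$ can be written uniquely as $\sum_k[\partial_k,z_k]$ with $z_k\in Z_0$.

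3) If $e>2$, then $-[ax_i,y]=\sum_k[\partial_k,[ax_ix_k,y]]$ for all $a\in A$ and
$y\in Z_2$. If $e=2$, so that $y=D+\Lambda\in L_0$, the same formula holds with the term
$a\bigl(\Lambda(x_i)+\sum_k\partial_k\Lambda(x_ix_k)\bigr)$ added on the right.}

By (d), the sets of weights of $\g_0,\g_1,\g_2,\ldots$ are pairwise disjoint. So each
$L_j$, $j\leq0$, is identified with the weight $j$ component of a single $\g_i$. The
action of $\cL_0$ on $L_j$ may be computed in $\g$ as long as the weight stays in the
interval belonging to this $\g_i$.

The spaces $Z_{-1}$ and $Z_{-2}$ belong to $\g_{r+1}$, and
$[I_0,\g_{r+1}]\subset I_{r+1}=0$. Hence $[A,Z_{-1}]=0$ and
$Z_{-2}=[L_{-1},Z_{-1}]=0$. Also $[V,Z_{-1}]\subset\cL_{r+1}\cap Z_0=0$. This proves 1).

Since $d\geq2$, the spaces $Z_0,Z_1,Z_2$ belong to $\g_r$. Therefore
$Z_1=[L_{-1},Z_2]$ and $Z_0=[L_{-1},Z_1]$ lie in $I_r$. The weights of $I_r$ lie in
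$[-e,-e+d]$, so (\ref{free}) shows that $I_r^\partial$ has weight $-e+d$ and that
$$Z_0=I_r^\partial\otimes\omega,\qquad Z_1=\oplus_k\,I_r^\partial\otimes\partial_k(\omega).$$
As the lowest weight component of the irreducible $\g_0$-module $I_r$, the space $Z_0$
is an irreducible $L_0$-module. The action of $I_0$ on $I_r$ is faithful and
$\cO_n$-bilinear, so $A$ is faithful on $Z_0$. This proves 2).

The description of $Z_1$ shows that $-w=\sum_k[\partial_k,x_kw]$ for $w\in Z_1$. If
$e>2$, then either $r\geq1$, or $r=0$ and $Z_2\subset I_0$. In both cases $y\in Z_2$
acts $\cO_n$-linearly on $I_0$, and we obtain 3) by taking $w=[ax_i,y]$. If $e=2$, then
$r=0$ and $(p,n)$ is $(3,1)$ or $(2,2)$. Here 3) is a direct computation in
$\cL_0/M$; the terms involving $D$ cancel because $n+2\equiv0\pmod p$.

\step{(f) Identities for the action of $L_1$ on $Z_0$.}

Let $\rho$ be the representation of $L_0$ on $Z_0$. Let $\cN$ be the normalizer of
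$\rho(A)$ in $\mathfrak{gl}(Z_0)$, and put
$$\cZ=\{c\in\End Z_0\mid[c,\rho(A)]=0,\ c\,\rho(A)\subset\rho(A)\}.$$
Then $\rho(L_0)+\cZ\subset\cN$ and $\cZ\cap\rho(A)=0$. For $u\in L_1$ and $a\in A$,
define operators $\sigma_u^k$ and $B_u^k(a)$ on $Z_0$ by
$$[u,z]=\sum_k[\partial_k,\sigma_u^kz],\qquad B_u^k(a)z=[u,[ax_k,z]].$$
By statement 1) of (e), for $z\in Z_0$ and $l\in L_{-1}$ we have
\begin{equation}\label{comm}
[l,[\partial_j,z]]=-\rho([\partial_j,l])z,\qquad
[ax_ix_k,[\partial_j,z]]=-[\delta_{ij}ax_k+\delta_{jk}ax_i,\,z].
\end{equation}
The first of these formulas and the equality $[A,V]=0$ give
\begin{equation}\label{I}
\rho([u,ax_k])=\rho(a)\sigma_u^k+B_u^k(a),\qquad
\sigma_{[a,u]}^k=[\rho(a),\sigma_u^k].
\end{equation}
For $v\in V$ we have $B_v^k=0$, so (\ref{I}) shows that $\sigma_v^k\in\cZ$. In
particular, $B_u^k$ depends only on the class of $u$ in $Q=L_1/V$.

We need one more family of operators $C_u^{ijk}(a)$ on $Z_0$, which account for the
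extra term in 3). If $e>2$, they are zero. If $e=2$, then $Z_0=A\omega$. For $b\in A$
write $[u,b\,\partial_j(\omega)]=D+\Lambda$, and define $\mu_u^{ijk}(b)\in R$ and
$C_u^{ijk}(a)$ by
$$\Lambda(x_i)+\sum_k\partial_k\Lambda(x_ix_k)=\sum_k\mu_u^{ijk}(b)\,\partial_k(\omega),
\qquad C_u^{ijk}(a)(b\omega)=\mu_u^{ijk}(b)\,a\omega .$$
The part $\Lambda$ of an element of $L_0$ depends only on its class in the trivial
$A$-module $L_0/A$. Hence $\mu^{ijk}$ is an $A$-invariant pairing $Q\times A\to R$.

Now let $\ell=[u,ax_i]$, $z\in Z_0$ and $w=[\partial_j,z]$. We compute $[\ell,w]$ in
two ways. On the one hand,
$$[\ell,w]=[\partial_j,\rho(\ell)z]+[[\ell,\partial_j],z].$$
On the other hand, with $y=[u,w]\in Z_2$,
$$[\ell,w]=-\delta_{ij}[u,\rho(a)z]-[ax_i,y].$$
We expand the last term by 3), using
\begin{align*}
[ax_ix_k,y]&=[u,[ax_ix_k,w]]-[[u,ax_ix_k],w]\\
&=\bigl(-\delta_{ij}B_u^k(a)-\delta_{jk}B_u^i(a)+\rho([\partial_j,[u,ax_ix_k]])\bigr)z,
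\end{align*}
which follows from (\ref{comm}). Comparing the coefficients of $\partial_k$, we obtain
\begin{equation}\label{II}
\begin{split}
\delta_{jk}\rho(\ell)+\sigma^k_{[\ell,\partial_j]}
={}&-\delta_{ij}\sigma_u^k\rho(a)-\delta_{ij}B_u^k(a)-\delta_{jk}B_u^i(a)\\
&+\rho([\partial_j,[u,ax_ix_k]])+C_u^{ijk}(a).
\end{split}
\end{equation}
Note that $\sigma^k_{[\ell,\partial_j]}\in\cZ$ and $[\partial_j,[u,ax_ix_k]]\in A$.

Suppose that $n\geq2$. For each $k$ fix an index $i\neq k$ and put
$C^k=C^{kii}-C^{iik}$. Subtract (\ref{II}) for the triple $(i,i,k)$ from (\ref{II}) for
the triple $(k,i,i)$. In view of (\ref{I}), the result is
\begin{equation}\label{big}
\sigma^k_{[a,u]}+B_u^k(a)-C_u^k(a)\in\cZ\qquad(n\geq2).
\end{equation}

Suppose that $n=1$, so that $p>2$. We drop the indices and write $C=C^1=C^{111}$. Then
(\ref{II}) becomes
\begin{equation}\label{jordan}
\rho(a)\sigma_u+\sigma_u\rho(a)+3B_u(a)-C_u(a)
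=\rho([\partial,[u,ax^2]])+\sigma_{[\partial,\ell]} .
\end{equation}
The right side lies in $\cN$, and so does $\rho(a)\sigma_u+B_u(a)$, by (\ref{I}).
Subtracting (\ref{jordan}) from twice the latter operator gives
\begin{equation}\label{one}
\sigma_{[a,u]}-B_u(a)+C_u(a)\in\cN\qquad(n=1).
\end{equation}
In particular, for every $n$,
\begin{equation}\label{key}
\mbox{if }[a,u]\in V,\mbox{ then }B_u^k(a)-C_u^k(a)\mbox{ lies in }\cN,
\mbox{ and in }\cZ\mbox{ if }n\geq2.
\end{equation}

\step{(g) We have $Z_{-1}=0$, and the operators $B_u^k(a)$ and $C_u^k(a)$ all vanish.}

We first describe these operators. Suppose that $e=2$ and some $\mu^{ijk}$ is nonzero.
Then $\{u\in L_1\mid[u,L_{-1}]\subset A\}$ is a proper submodule containing $V$, so it
equals $V$. Hence $Q$ embeds in $\Hom(L_{-1},L_0/A)$ and is of coadjoint type. Whenever
$e=2$ and $Q=S^*\otimes T'$ is of coadjoint type, (\ref{pair}) shows that each $C^{ijk}$
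and each $C^k$, acting on $Z_0\cong S\otimes R$, has the form
\begin{equation}\label{C}
C_{\xi\otimes t}(sf)=(s\otimes\xi)\otimes f\gamma_t,\qquad\gamma_t\in\End R .
\end{equation}
Here and below $f\in R$ also denotes multiplication by $f$.

Suppose that $Z_{-1}\neq0$. The annihilator of $L_{-1}$ in $Z_0$ is then a proper
submodule, so it is zero. Thus $Z_0$ embeds in $\Hom(L_{-1},Z_{-1})$, and
$Z_0=S^*\otimes T$ is of coadjoint type. By (\ref{pair}),
$$[sfx_k,\eta\otimes\theta]=\eta(s)\Psi_k(f\theta),\qquad
\Psi_k\in\Hom(T,Z_{-1}),\qquad \sum_k\Psi_k(T)=Z_{-1}.$$
We have $[L_1,Z_{-1}]\neq0$, since otherwise $Z_{-1}\subset M(L)$. Hence $Q$ embeds in
$\Hom(Z_{-1},Z_0)$, and $Q=S^*\otimes T'$ for a nonzero $R$-submodule
$T'\subset\Hom(Z_{-1},T)$. Consequently
\begin{equation}\label{B}
B^k_{\xi\otimes t}(sf)=(\xi\otimes s)\otimes t\Psi_kf ,
\end{equation}
and $t\Psi_k\neq0$ for some $t\in T'$ and some $k$.

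Observe that if an operator $\varphi\otimes\beta$ on $S^*\otimes T$, with $\beta\neq0$,
lies in $\cN$ (respectively, in $\cZ$), then $\varphi$ normalizes (respectively,
centralizes) the image of $S$ in $\End S^*$. The same holds for operators on
$S\otimes R$.

Let $s$ and $\xi$ be as in Lemma \ref{rank}(i), and let $u$ represent $\xi\otimes t$.
Then $[s,u]\in V$. If $Z_{-1}\neq0$ and $e>2$, then $C^k=0$, and (\ref{key}) and
(\ref{B}) contradict Lemma \ref{rank}(ii). If $Z_{-1}=0$, then $B^k=0$, and in the same
way (\ref{key}) and (\ref{C}) show that $C^k=0$.

It remains to exclude the case $Z_{-1}\neq0$, $e=2$. Here $Z_0\cong S\otimes R$ is of
coadjoint type, so $S$ has a non-degenerate invariant form $(\,,\,)$. The form is
symmetric because $S$ is perfect. We use it to identify $S^*$ with $S$, and we take
$T=R$.

{\it The case $p=n=2$.} Fix $t$ and $k$ with $t\Psi_k\neq0$. By (\ref{big}), for
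$s,s'\in S$ the class modulo $\cZ$ of
$$(s'\otimes s)\otimes t\Psi_k-(s\otimes s')\otimes\gamma_t$$
is a linear function of $[s,s']$. Now $\cZ\subset1\otimes\End R$. Apply to the second
factor a linear form that takes the value $1$ on $t\Psi_k$. We find a scalar $c$ such
that the map
$$S\otimes S\longrightarrow(\End S)/\F,\qquad
s\otimes s'\longmapsto s'\otimes s-c\,s\otimes s',$$
factors through the bracket $S\otimes S\to S$. Let $N=\dim S$. Before passing to the
quotient by $\F$, this map is injective on the strictly upper triangular tensors, so its
rank is at least $\binom N2-1$. Hence $\binom N2-1\leq N$, that is, $N\leq3$. This is
excluded by hypothesis.

{\it The case $p=3$, $n=1$.} Extend the form to an $R$-bilinear map $A\times A\to R$.
Then $[ax,bx^2]=\Psi((a,b))$, where $\Psi\colon R\to Z_{-1}$ is onto. Choose $s\in S$
with $(s,s)=1$. Let $t\in T'$, let $u$ represent $s\otimes t$, and write
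$$\ell=[u,sx]=D+\lambda x\partial,\qquad\lambda\in R.$$
The definition of $\mu$ gives $\gamma_t(1)=\mu_u(s)=-\lambda$. For $f\in R$ we have
$[sf,u]\in V$. So (\ref{key}), (\ref{C}), (\ref{B}) and Lemma \ref{rank}(ii) show that
the operators $t\Psi f$ and $f\gamma_t$ coincide. Evaluating them at $1$ gives
$t\Psi(f)=-\lambda f$.

Apply the first formula of (\ref{I}), with $a=s$, to $sfx^2$, and pair the result with
$s$. Since $(s,[s,A])=0$, we get $(s,D(sf))+2\lambda f=t\Psi(f)=-\lambda f$. Thus
$(s,D(sf))=0$ for all $f\in R$. For $\zeta=[sx,sfx^2]=\Psi(f)$ it follows that
$$[\ell,\zeta]=\Psi\bigl((Ds,sf)+(s,D(sf))+3\lambda f\bigr)=0.$$
But also $[\ell,\zeta]=-[sx,[u,\zeta]]=-\Psi(t(\zeta))$. Hence $\Psi t=0$ for all
$t\in T'$. As $T'$ is an $R$-module, this means that $[L_{-1},[L_1,Z_{-1}]]=0$. That is
impossible, because $[L_1,Z_{-1}]\neq0$ and $L_{-1}$ annihilates no nonzero element of
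$Z_0$.

\step{(h) The map $u\mapsto(\sigma_u^1,\ldots,\sigma_u^n)$ is injective on $L_1$, and
$n=1$.}

Put $U'=[A,[A,L_1]]$. This is an $L_0$-submodule, and $U'+V=L_1$ by (a). If $n\geq2$,
then (\ref{big}) and (g) give $\sigma^k_{[a,u]}\in\cZ$. Hence, by (\ref{I}),
\begin{equation}\label{zero}
\sigma_u^k=0\quad\mbox{for all }u\in U'\mbox{ and all }k\qquad(n\geq2).
\end{equation}

Let $u\in L_1$ be any element with all $\sigma_u^k=0$, and let
$\ell=[u,ax_i]=D+\Lambda$. By (\ref{I}) we have $\rho(\ell)=0$. Since $\rho$ is faithful
on $A$, it follows that $[\ell,A]=0$, that is, $D=0$. Formula (\ref{II}) reduces to
\begin{equation}\label{red}
\sigma^k_{[\ell,\partial_j]}=\rho([\partial_j,[u,ax_ix_k]])+C_u^{ijk}(a).
\end{equation}

We claim that all $C^{ijk}$ vanish. For $n=1$ this is part of (g). For $n\geq2$,
(\ref{zero}) and (\ref{red}) show that $C_u^{ijk}(a)\in\cN$ for all $u\in Q$ and
$a\in A$. If $C^{ijk}\neq0$, then by (\ref{C}) every $s\otimes\xi$ normalizes $\ad S$,
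contrary to Lemma \ref{rank}(iii).

Now (\ref{red}) gives $\sigma^k_{[\ell,\partial_j]}\in\cZ\cap\rho(A)=0$. By (\ref{I}),
the element $v=[\ell,\partial_j]$ of $V$ satisfies $\rho([v,L_{-1}])=0$. Since
$[v,L_{-1}]\subset A$, we get $[v,L_{-1}]=0$ and $v=0$. This holds for all $j$, so
$\Lambda=0$ and $\ell=0$. Thus $[u,L_{-1}]=0$, and $u=0$. Injectivity is proved. As
$U'\neq0$, it is incompatible with (\ref{zero}), and therefore $n=1$.

\step{(i) The case $n=1$, and the end of the proof.}

We identify $A$ with $\rho(A)\subset\End Z_0$. Since $AZ_0=Z_0$, the algebra $\cZ$ acts
faithfully on $A$ by elements of the centroid, and we identify it with a subalgebra of
$R$. If $\lambda\partial\in V$, then $\sigma_{\lambda\partial}=\lambda$, by (\ref{I}).

By (\ref{one}) and (g) we have $\sigma_{[a,u]}\in\cN$. Hence $\sigma(U')$ is an ideal of
$A$, and it is nonzero by (h). Like every ideal of $A$, it is stable under
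multiplication by $\cZ$. The formula
$$\sigma_{[\ell,u]}=[\rho(\ell),\sigma_u]+\sigma_{[\ell,\partial]}\sigma_u
\qquad(\ell\in L_0)$$
then shows that it is an ideal of $L_0$. Therefore $\sigma(U')=A$. For $b\in A$, let
$\hat b\in U'$ be the unique element with $\sigma_{\hat b}=b$. Formulas (\ref{I}) and
(\ref{jordan}) now say that $ab+ba\in A\oplus\cZ$ for all $a,b\in A$, and that
\begin{equation}\label{hat}
[\hat b,ax]=\ad(ab)+\lambda(a,b)\,x\partial,\qquad
[\hat b,ax^2]=(ab+ba-\lambda(a,b))\,x,
\end{equation}
where $\lambda(a,b)$ is the $\cZ$-component of $ab+ba$.

Since $p>2$, it follows that $\cE=A\oplus\cZ$ is an associative algebra, with
$[\cE,\cE]=A$. The maximal ideal of $\cZ$ is central and nilpotent, so it lies in the
radical of $\cE$. Hence, in the quotient of $\cE$ by its radical, the commutators span a
subspace of codimension at most one. This quotient is therefore a single matrix algebra
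$M_N(\F)$, and $N\geq2$ because $A$ is perfect. By Wedderburn's principal theorem, $\cE$
has a subalgebra $M_N(\F)$ containing $1$. Let $\varepsilon_{ij}$ be its matrix units.
We have $\mathfrak{sl}(N)\subset A$, and $p\nmid N$ because $1\notin A$. Thus
$$\lambda(a,b)=\tfrac2N\tr(ab)\qquad\mbox{for }a,b\in\mathfrak{sl}(N).$$

Put $h=\varepsilon_{11}-\varepsilon_{22}$. If $N\geq3$, put
$h'=\varepsilon_{11}+\varepsilon_{22}-2\varepsilon_{33}$. Then $[hx,h'x]=0$, whereas
(\ref{hat}) gives $[\hat h,[hx,h'x]]=\frac4Nh'x\neq0$. So $N=2$.

For $a,b,c\in\mathfrak{sl}(2)$ we have $ab+ba=\tr(ab)$ and
$\frac12[c,[a,b]]=\tr(ac)b-\tr(bc)a$. By (\ref{hat}), $[\hat c,bx^2]=0$, and
\begin{equation}\label{sl2}
[\hat c,[ax,bx^2]]=\bigl(\tr(bc)a-\tr(ab)c+2\tr(ac)b\bigr)x^2 .
\end{equation}
If $p>3$, then $d\geq3$, so $[hx,hx^2]=0$ by (d). But (\ref{sl2}) gives
$[\hat\varepsilon_{12},[hx,hx^2]]=-2\varepsilon_{12}x^2\neq0$. So $p=3$.

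The bracket identifies the exterior square of $\mathfrak{sl}(2)$ with
$\mathfrak{sl}(2)$. Hence we can define linear maps $a\mapsto\tau_a\in L_{-3}$ and
$c\mapsto w_c\in L_3$ on $\mathfrak{sl}(2)$ by
$$\tau_{[a,b]}=[ax,bx^2]-[bx,ax^2],\qquad w_c=[\partial,[\partial,\hat c]].$$
Both maps are $\mathfrak{sl}(2)$-equivariant. From (\ref{sl2}) we get
$[\hat c,\tau_a]=\frac12[c,a]x^2$. Since $[\partial,L_{-3}]\subset M\cap L_{-2}=0$, it
follows that
$$[w_c,\tau_a]=(\ad\partial)^2[\hat c,\tau_a]=[c,a].$$
Thus the elements $\tau_a$, $a$ and $w_a$, for $a\in\mathfrak{sl}(2)$, form a local Lie
algebra isomorphic to the local part of $\mathfrak{sl}(2)\otimes\F[t,t^{-1}]$. This loop
algebra is generated by its local part and has no nonzero proper graded ideals. It is
therefore the minimal graded Lie algebra with that local part, and so is a homomorphic
image of every graded Lie algebra generated by that local part
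\cite[Proposition 4]{K1}. Hence $L$ has an infinite-dimensional subalgebra. This
contradiction proves Theorem \ref{main}. \qed

\bigskip

{\bf Proof of Corollary \ref{faith}.} We use an observation of Weisfeiler
\cite[Proposition 3.2.1]{W}. Let $J\neq0$ be the annihilator in $L_0$ of a nonzero
submodule $V\subset L_1$. Then $L_{-1}=[J,L_{-1}]$, so
$[L_{-1},V]=[J,[L_{-1},V]]\subset J$. Thus $V$ is degenerate, contrary to Theorem
\ref{odd}. \qed

\medskip

{\bf Proof of Corollary \ref{class}.} By Theorem \ref{odd} we must have $p=2$. In this
characteristic a nonabelian minimal ideal of a classical reductive Lie algebra is simple
and has dimension greater than three; see the description of the ideals in \cite{H}. So
$R=\F$, $\dim V=n$ by Lemma \ref{V}, and $\dim S>3$. Theorem \ref{main} now forces
$n=1$. The first example below shows that this case occurs. \qed

\section{Examples in characteristic two}

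Let $p=2$. The following two examples complete the proof of Theorem \ref{even}.

\step{(a) Examples with $n=1$.}

Let $k\geq2$. On the truncated polynomial algebra in the variables
$y_1,\ldots,y_k,z_1,\ldots,z_k,x$, consider the bracket
$$\{f,g\}=\sum_{i=1}^k\Bigl(\frac{\partial f}{\partial y_i}\frac{\partial g}{\partial z_i}
+\frac{\partial f}{\partial z_i}\frac{\partial g}{\partial y_i}\Bigr)
+\frac{\partial f}{\partial x}\frac{\partial g}{\partial x}.$$
It is the reduction modulo $2$ of the Poisson bracket on a Grassmann algebra, so it
satisfies the Jacobi identity. Also $\{f,f\}=(\partial f/\partial x)^2\in\F$. The
quotient $H$ by the constants is therefore a Lie algebra. It belongs to the family of
non-alternating Hamiltonian algebras (see \cite{Lin}, \cite{KKC}).

Grade $H$ by giving the monomial $y^\alpha z^\beta x^\gamma$ the degree
$2-2|\beta|-\gamma$. If $\cO_k$ denotes the subalgebra generated by the $y_i$, then
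$$H_2=\cO_k/\F,\qquad H_1=\cO_kx,\qquad H_0=\sum_i\cO_kz_i\cong W_k,\qquad H_{-1}=H_0x,$$
and $H_i=0$ for $i>2$. For $a,b\in H_0$ and $f\in\cO_k$ we have
$$\{a,bx\}=\{a,b\}x,\qquad\{fx,ax\}=fa,\qquad\{f,ax\}=\{f,a\}x .$$
Since $W_k$ is simple, the subalgebra $L$ generated by $H_{-1}+H_0+H_1$ is transitive
irreducible. The submodule $V=\F x$ of $L_1$ satisfies $[L_{-1},V]=L_0$ and
$[L_0,V]=0$. So $V$ is degenerate, with $n=1$ and $S=W_k$. But $\{z_1,y_1x\}=x\neq0$, so
$L$ is non-degenerate.

For $k=2$ we have $L_0\cong\mathfrak{sl}(3)$. Indeed, the projective vector fields on the
plane give a nonzero homomorphism $\mathfrak{sl}(3)\to W_2$ between simple algebras of
dimension $8$.

\step{(b) An example with $n=2$.}

Let $S$ be $\F^3$ with the cross product, and let $(\,,\,)$ be the standard symmetric
form. Then $S$ is simple, the trilinear form $([a,b],c)$ is alternating, and
\begin{equation}\label{cross}
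[a,[b,c]]=(a,c)b+(a,b)c .
\end{equation}
Let $X$ be a two-dimensional space with a nonzero alternating form $\langle\,,\,\rangle$.
For $x,y,z\in X$,
\begin{equation}\label{pl}
\langle x,y\rangle z+\langle y,z\rangle x+\langle z,x\rangle y=0 .
\end{equation}
Let $\n=\n_{-1}\oplus\n_{-2}\oplus\n_{-3}$, where $\n_{-1}=S\otimes X$,
$\n_{-2}=S\omega$ is a copy of $S$, and $\n_{-3}=\{\zeta_x\mid x\in X\}$ is a copy of
$X$. Define
$$[ax,by]=\langle x,y\rangle[a,b]\omega,\qquad[ax,b\omega]=(a,b)\zeta_x .$$
By (\ref{pl}), $\n$ is a Lie algebra, and it is generated by $\n_{-1}$. It has the same
shape as the negative part of the Lie superalgebra $\mathfrak{mb}(3|8)$, whose analogue
in characteristic two is studied in \cite{BGLLS}.

The algebra $L_0=S\oplus\mathfrak{gl}(X)$ acts on $\n$ by derivations. Here $S$ acts by
the adjoint action on the factor $S$ of $\n_{-1}$ and $\n_{-2}$ and trivially on
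$\n_{-3}$, while $\ell\in\mathfrak{gl}(X)$ acts by
$$ax\mapsto a\,\ell(x),\qquad a\omega\mapsto(\tr\ell)\,a\omega,\qquad
\zeta_x\mapsto\zeta_{\ell(x)}+(\tr\ell)\,\zeta_x .$$
The action on $\n_{-1}$ is faithful and irreducible. Let $L_1$ be the first component of
the Tanaka prolongation \cite{T} of $\n+L_0$, that is, the space of derivations
$\n\to\n+L_0$ of degree one. Let $L$ be the subalgebra of the prolongation generated by
$\n+L_0+L_1$. It is transitive irreducible.

The algebra $L$ is finite dimensional. Indeed, for homogeneous $w\in\n$ the derivation
$(\ad w)^8$ annihilates the generators of $L$, so it is zero. By the PBW theorem, $U(\n)$
acts on $L$ through a finite-dimensional graded quotient. By transitivity, $L_j=0$ for
large $j$.

Define $\ell_{x,y}\in\mathfrak{gl}(X)$ by $\ell_{x,y}(z)=\langle x,z\rangle y$; its trace
is $\langle x,y\rangle$. For $y\in X$ and $b\in S$, define maps $\n\to\n+L_0$ by
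$$\begin{array}{llll}
v_y\colon&ax\mapsto\langle x,y\rangle a,&a\omega\mapsto ay,&\zeta_x\mapsto0,\\[2pt]
u_{b,y}\colon&ax\mapsto(a,b)\ell_{x,y},&a\omega\mapsto[b,a]y,&
\zeta_x\mapsto\langle x,y\rangle b\omega .
\end{array}$$
To see that they are derivations, it suffices to check the Leibniz rule on the pairs
$(ax,cz)$, $(ax,c\omega)$ and $(ax,\zeta_z)$. For $v_y$, the first case is (\ref{pl}) and
the other two are immediate. For $u_{b,y}$, the three conditions are
\begin{align*}
\langle x,z\rangle[b,[a,c]]y&=\langle x,z\rangle\bigl((a,b)c+(c,b)a\bigr)y,\\
\langle x,y\rangle(a,c)b\omega&=\langle x,y\rangle\bigl((a,b)c+[a,[b,c]]\bigr)\omega,\\
0&=(a,b)\bigl(\langle x,z\rangle\zeta_y+\langle x,y\rangle\zeta_z
+\langle z,y\rangle\zeta_x\bigr),
\end{align*}
and they follow from (\ref{cross}) and (\ref{pl}).

The space $V=\{v_y\mid y\in X\}$ is a two-dimensional $L_0$-submodule of $L_1$, with
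$[L_{-1},V]=S$ and $[S,V]=0$. So $V$ is degenerate and $n=2$. On the other hand,
$[a,u_{b,y}]=u_{[a,b],y}$ for $a\in S$, and hence
$[[L_{-1},L_1],L_1]\supset[S,L_1]\neq0$. Thus $L$ is non-degenerate. \qed

\begin{thebibliography}{99}

\bibitem{BGP} {\it Benkart G.M., Gregory T.B., Premet A.A.} The Recognition Theorem for
graded Lie algebras in prime characteristic, Mem. Amer. Math. Soc., 2009, 197;
arXiv:math/0508373.

\bibitem{BGLLS} {\it Bouarroudj S., Grozman P., Lebedev A., Leites D., Shchepochkina I.}
Simple vectorial Lie algebras in characteristic 2 and their superizations, SIGMA, 2020,
16, paper 089.

\bibitem{GK} {\it Gregory T.B., Kuznetsov M.I.} Non-degenerate graded Lie algebras with a
degenerate transitive subalgebra, 2009, arXiv:0901.4525.

\bibitem{GK2} {\it Gregory T.B., Kuznetsov M.I.} On graded Lie algebras of characteristic
three with classical reductive null component, 2017, arXiv:1706.00534.

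\bibitem{H} {\it Hogeweij G.M.D.} Almost-classical Lie algebras. I, II, Indag. Math.,
1982, 44, pp. 441--460.

\bibitem{K1} {\it Kac V.G.} Simple irreducible graded Lie algebras of finite growth,
Math. USSR-Izv., 1968, 2, pp. 1271--1311.

\bibitem{K2} {\it Kac V.G.} The classification of simple Lie algebras over a field of
nonzero characteristic, Izv. Akad. Nauk SSSR, Ser. Mat., 1970, 34(2), pp. 385--408
(Russian).

\bibitem{KKC} {\it Kondrateva A.V., Kuznetsov M.I., Chebochko N.G.} Non-alternating
Hamiltonian Lie algebras in characteristic 2. I, arXiv:1812.11213.

\bibitem{KO} {\it Kostrikin A.I., Ostrik V.V.} To the recognition theorem for Lie algebras
of characteristic 3, Mat. Sbornik, 1995, 186, pp. 73--88 (Russian).

\bibitem{KS} {\it Kostrikin A.I., Shafarevich I.R.} Graded Lie algebras of finite
characteristic, Math. USSR-Izv., 1969, 3, pp. 237--304.

\bibitem{Lin} {\it Lin L.} Non-alternating Hamiltonian algebra $P(n,m)$ of characteristic
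two, Comm. in Algebra, 1993, 21, pp. 399--411.

\bibitem{St} {\it Strade H.} Simple Lie Algebras over Fields of Positive Characteristic.
I. Structure Theory, De Gruyter Expositions in Mathematics 38, Walter de Gruyter, 2004.

\bibitem{T} {\it Tanaka N.} On differential systems, graded Lie algebras and
pseudo-groups, J. Math. Kyoto Univ., 1970, 10, pp. 1--82.

\bibitem{W} {\it Weisfeiler B.} On the structure of the minimal ideal of some graded Lie
algebras in characteristic $p>0$, J. Algebra, 1978, 53(2), pp. 344--361.

\end{thebibliography}

\end{document}
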